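# A short proof of rigidity for $-\Delta u=u^p|\nabla u|^q$ at the second critical exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dou, Shi, Wu and Zhu classified the positive solutions of $-\Delta u=u^p|\nabla u|^q$ at the second critical exponent on complete manifolds of dimension $3$, $4$ or $5$ with nonnegative Ricci curvature. We give a short proof of their theorem, based on a classical inequality for the unit normal of the level sets. It needs only $C^2$ regularity.

## 1. Introduction

**Theorem.** *Let $M$ be a complete, connected, noncompact Riemannian manifold of dimension $n\in\{3,4,5\}$ with $\operatorname{Ric}\ge0$. Let*
$$0\le q<\frac1{n-1},\qquad p=\frac{2-q}{n-2}\Big(n+\frac q{1-q}\Big)-1 .$$
*If $u\in C^2(M)$ is a positive nonconstant solution of*
$$-\Delta u=u^p|\nabla u|^q,\tag{1}$$
*then $M$ is isometric to $\mathbb R^n$ and, for some $\lambda>0$ and $x_0\in\mathbb R^n$,*
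$$u(x)=\left(\frac{\big(n+\frac q{1-q}\big)^{\frac1{2-q}}(n-2)^{\frac{1-q}{2-q}}\,\lambda}{1+(\lambda|x-x_0|)^{\frac{2-q}{1-q}}}\right)^{\frac{(n-2)(1-q)}{2-q}}.\tag{2}$$

When $q=0$ we read $|\nabla u|^0=1$.

### Known results

The solutions (2) were found by Bidaut-Véron, García-Huidobro and Véron [1]. For $q>0$ and $u\in C^3$, the Theorem is the main result of Dou, Shi, Wu and Zhu [4]. For $q=0$ it is due to Catino and Monticelli [2] when $n=3$, and to Ciraolo, Farina and Polvara [3] when $n=4,5$.

Two recent papers treat all dimensions by much longer first-contact arguments. Wu, Yan and Zhu [13] allow $0<q<1$ but assume $M=\mathbb R^n$. He, Sun and Wang [7] allow any complete noncompact $M$ with $\operatorname{Ric}\ge0$ but assume $q=0$. Both also cover quasilinear operators. Neither result contains the theorem of [4], whose original proof is, to my knowledge, the only one available.

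### What is new

The contribution is a simpler proof. Each of the four parts of the argument in [4] is replaced by a shorter one.

1. **The differential inequality.** The proof in [4] constructs a trace-free "invariant tensor" with free parameters, computes its divergence and proves a matrix inequality for it. We substitute the equation into inequality (3) below, which holds for every function, and expand one square.
2. **The integral estimate.** One test function replaces the two-parameter family of interpolated estimates in [4].
3. **The critical set.** The proof in [4] integrates over the boundary of $\{\nabla u=0\}$, which need not be a hypersurface, and uses $u\in C^3$ there. We use an explicit cutoff with error $O(\varepsilon^\kappa)$.
4. **Rigidity.** We show directly that a power of a gradient is a distance function. This replaces a second change of variables, Tashiro's theorem on concircular fields and a separate integration in $\mathbb R^n$.

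The gain from $C^3$ to $C^2$ matters. For $0<q<\frac1{n-1}$ we have $2<\frac{2-q}{1-q}<3$, so the functions (2) are $C^2$ but not $C^3$.

The general scheme, a divergence inequality combined with an energy estimate, goes back to Obata [8], Gidas and Spruck [5], and Serrin and Zou [12]. Weighting by a power of a $P$-function appears in [9, 3, 4]. Up to constants, our $P$ and $GY$ are the function $l$ and the weighted vector field of [4]. The variable $v$ is also used in [13]. No result from these papers is used below.

### Standard facts and notation

We use interior elliptic regularity and the strong minimum principle for weakly superharmonic functions [6]. We also use two comparison theorems for complete manifolds with $\operatorname{Ric}\ge0$ [10, 11]. Here $r$ is the distance from a point and $B_R=\{r<R\}$.

- *Laplacian comparison:* $\Delta r^2\le 2n$ weakly.
- *Bishop's theorem:* $|B_R|\le\omega_nR^n$, the Euclidean volume. If equality holds for all $R$, then $M$ is isometric to $\mathbb R^n$.

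We write $\eta=\min\{1,(2-r/R)_+\}$. Constants $c,C>0$ do not depend on $R$ or $\varepsilon$.

**Lemma.** *Let $v$ be smooth, with $s=|\nabla v|>0$, on an open set where $\operatorname{Ric}\ge0$. Put $\nu=\nabla v/s$ and $W=(\nabla s-(\Delta v)\nu)/s$. Then*
$$W\cdot\nu=-\operatorname{div}\nu,\qquad \operatorname{div}W\ge-\frac{n-2}{n-1}|W|^2.\tag{3}$$

*Proof.* Let $H=\operatorname{div}\nu=(\Delta v-\partial_\nu s)/s$. Since $\nabla_\nu\nu=(\nabla s-(\partial_\nu s)\nu)/s$, we have $W=\nabla_\nu\nu-H\nu$ and $W\cdot\nu=-H$. The Ricci identity gives
$$\operatorname{div}W=\operatorname{tr}(\nabla\nu\circ\nabla\nu)-H^2+\operatorname{Ric}(\nu,\nu).$$
The map $\nabla\nu$ takes values in $\nu^\perp$. On $\nu^\perp$ it is the shape operator of the level set, which is symmetric with trace $H$. Hence $\operatorname{tr}(\nabla\nu\circ\nabla\nu)\ge H^2/(n-1)$. Finally, $H^2\le|W|^2$. ∎

## 2. Proof of the Theorem

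### Normalization

Put
$$m=2-q,\qquad k=\frac{2-q}{1-q},\qquad \gamma=\frac{n-2}k,\qquad \sigma=\frac{n-2}{n-1}.$$
Then $k-1=\frac1{1-q}=\frac km$ and $\gamma(p+q-1)=m$.

Define $v>0$ by $u=Av^{-\gamma}$, where $A^{m/\gamma}=(\gamma+1)\gamma^{1-q}$, and let $s=|\nabla v|$. Equation (1) becomes
$$v\Delta v=(\gamma+1)(s^q+s^2).\tag{4}$$
Equivalently,
$$\Delta v=(n-2+k)Ps^q,\qquad\text{where}\quad P=\frac{1+s^m}{kv}.\tag{5}$$
The function $s$ is locally Lipschitz, and $P\in C^1(M)$ because $m>1$. The open set $\Omega=\{s>0\}$ is nonempty, and $v$ is smooth there by elliptic regularity.

### Step 1. A divergence inequality

On $\Omega$, let $\nu$ and $W$ be as in the Lemma, and set
$$X=Ps^{-m}\nabla v=Ps^{q-1}\nu,\qquad Y=\nabla\log s-(k-1)X,\qquad \tau=\frac{s^m}{1+s^m}\in(0,1).$$
For the solutions (2) one has $X=\nabla\log|x-x_0|$ and $Y=0$. Our aim is to prove that $Y=0$ in general.

The definitions give
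$$\nabla\log s=Y+(k-1)X,\qquad \nabla\log v=k\tau X,\qquad \nabla\log P=m\tau Y.\tag{6}$$
By (5), $(\Delta v)\nu/s=(n-2+k)X$. Therefore
$$W=Y-(n-1)X\tag{7}$$
and
$$\begin{aligned}\operatorname{div}X&=X\cdot(\nabla\log P-m\nabla\log s)+(n-2+k)|X|^2\\&=(n-2)|X|^2-m(1-\tau)\,X\cdot Y.\end{aligned}$$
By (3) and (7), $\operatorname{div}Y\ge(n-1)\operatorname{div}X-\sigma|Y-(n-1)X|^2$. When we expand the square, the terms in $|X|^2$ cancel:
$$\operatorname{div}Y\ge-\sigma|Y|^2-b\,X\cdot Y,\qquad b=(n-1)m(1-\tau)-2(n-2).\tag{8}$$

An integrating factor removes the mixed term. For $h\in(\sigma,2]$, to be fixed in Step 2, put
$$G=v^{-a}s^t(1+s^m)^{(h-t)/m},\qquad t=(1-q)\big(2-(n-1)q\big),\qquad a=2\gamma+\frac hm .$$
These exponents are chosen so that
$$(k-1)t=(n-1)m-2(n-2),\qquad (k-1)h-ka=-2(n-2).$$
With $e=(1-\tau)t+\tau h$, it follows from (6) that
$$\nabla\log G=e\,\nabla\log s-ka\tau X=eY+bX.$$
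Hence (8) gives $\operatorname{div}(GY)\ge(e-\sigma)G|Y|^2$. Since $q<\frac1{n-1}$, we have
$$t>1-q>\sigma>q.\tag{9}$$
Thus, with $c=\min\{t,h\}-\sigma>0$,
$$\operatorname{div}(GY)\ge c\,G|Y|^2\qquad\text{on }\Omega.\tag{10}$$

### Step 2. Growth of the weight

Take $h=2$ if $n=3$, and $h=\frac45$ if $n=4,5$. Then $\sigma<h\le 2$, and
$$m(a-n+2)=h-(n-2)q>0,\qquad m(\gamma+2-a)=2-h-(n-4)(1-q)>0.$$
So $n-2<a<\gamma+2$. Moreover $a=2$ when $n=3$, so $a\ge2$ in every case.

Let $F=v^{-a}(s^q+s^2)$. Since $t\ge q$, $h\le2$ and $q\le\frac a{a-1}\le2$, considering $s\le1$ and $s\ge1$ separately gives
$$G\le CF,\qquad v^{1-a}s\le F^{1-1/a}.$$
By (4), on all of $M$,
$$\operatorname{div}(v^{1-a}\nabla v)=(\gamma+1)F-(a-1)v^{-a}s^2\ge(\gamma+2-a)F.$$
Multiplying by $\eta^a$ and integrating by parts, we get
$$\int F\eta^a\le C\int(F\eta^a)^{1-1/a}|\nabla\eta|.$$
By Hölder's inequality and Bishop's theorem, $\int F\eta^a\le C\int|\nabla\eta|^a\le CR^{n-a}$. Since $a>n-2$,
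$$\int_{B_R}G=o(R^2)\qquad\text{as }R\to\infty.\tag{11}$$

### Step 3. The field $Y$ vanishes

To integrate (10) we cut off the critical set. Let $\kappa=t+q-1$, which is positive by (9). On $\Omega$,
$$\kappa(k-1)\,GX=s^\kappa f\nu,\qquad\text{where}\quad f=\kappa(k-1)Pv^{-a}(1+s^m)^{(h-t)/m}.$$
The function $f$ is positive and $C^1$ on all of $M$. For $\varepsilon>0$ put
$$s_\varepsilon=\max\{s,\varepsilon\},\qquad \chi=1-(\varepsilon/s_\varepsilon)^\kappa,\qquad \nu_\varepsilon=\nabla v/s_\varepsilon .$$
The fields $\nu_\varepsilon$ and $\chi GY$, the latter extended by zero, are locally Lipschitz on $M$, and $|\nu_\varepsilon|\le1$. We claim that
$$\operatorname{div}(\chi GY)\ge c\,\chi G|Y|^2-\varepsilon^\kappa f\operatorname{div}\nu_\varepsilon\qquad\text{a.e. on }M.\tag{12}$$

Almost everywhere on $\{s\le\varepsilon\}$, the terms containing $\chi$ vanish and $\operatorname{div}\nu_\varepsilon=\Delta v/\varepsilon\ge0$. So (12) holds there.

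On $\{s>\varepsilon\}$, (7) and (3) give $Y\cdot\nu\ge W\cdot\nu=-\operatorname{div}\nu_\varepsilon$. Therefore
$$GY\cdot\nabla\chi=\kappa(\varepsilon/s)^\kappa\,GY\cdot\big(Y+(k-1)X\big)\ge\varepsilon^\kappa f\,Y\cdot\nu\ge-\varepsilon^\kappa f\operatorname{div}\nu_\varepsilon .$$
Together with (10), this proves (12).

Multiply (12) by $\eta^2$ and integrate by parts:
$$c\int\chi G|Y|^2\eta^2\le2\int\chi G|Y|\,\eta|\nabla\eta|+\varepsilon^\kappa\int|\nabla(f\eta^2)|.$$
All these integrals are finite, and the last one does not depend on $\varepsilon$. Use $2|Y|\eta|\nabla\eta|\le\frac c2|Y|^2\eta^2+\frac2c|\nabla\eta|^2$ and absorb the first term. Then let $\varepsilon\downarrow0$ with $R$ fixed. By monotone convergence,
$$\int_{\Omega\cap B_R}G|Y|^2\le\frac4{c^2R^2}\int_{B_{2R}}G .$$
By (11), the right side tends to $0$ as $R\to\infty$. Hence $Y=0$ on $\Omega$.

### Step 4. Rigidity

By (6), $\nabla P=0$ on $\Omega$. Outside $\Omega$ both $\nabla v$ and $\nabla(s^m)$ vanish, so $\nabla P=0$ there too. Thus $P$ is a constant $\lambda>0$.

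Put $\rho=s^{1-q}/\lambda$, so that $X=\nu/\rho$ on $\Omega=\{\rho>0\}$. Since $Y=0$, (6) gives $\nabla\log\rho=X$. With (3) and (7), this yields
$$\nabla\rho=\nu,\qquad \Delta\rho=-W\cdot\nu=\frac{n-1}\rho,\qquad \Delta\rho^2=2n\qquad\text{on }\Omega.$$
The function $\rho\ge0$ is continuous and has unit gradient wherever it is positive, so it is $1$-Lipschitz on $M$.

Fix $x\in\Omega$ and follow the integral curve of $-\nu$ from $x$. It has unit speed, and $\rho$ decreases along it at unit rate. By completeness it exists for times in $[0,\rho(x))$ and converges to a point $x_0$ with $\rho(x_0)=0$ and $d(x_0,x)\le\rho(x)$. Now let $r=d(x_0,\cdot)$. The Lipschitz bound gives $\rho\le r$ on $M$, with equality at $x$.

By Laplacian comparison, $r^2-\rho^2\ge0$ is weakly superharmonic on $\Omega$. The nonempty set $\{y\ne x_0:\rho(y)=r(y)\}$ lies in $\Omega$, so it is open by the strong minimum principle. It is also closed in the connected set $M\setminus\{x_0\}$. Hence $\rho=r$ on $M$.

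Consequently $r^2$ is smooth on $M$ and $\Delta r^2=2n$. For balls centred at $x_0$, the divergence theorem gives
$$n|B_R|=R\,|\partial B_R|=R\,\frac d{dR}|B_R| .$$
So $|B_R|/R^n$ is constant, and letting $R\to0$ shows that it equals $\omega_n$. By Bishop's theorem, $M$ is isometric to $\mathbb R^n$.

Finally, $P=\lambda$ says that $k\lambda v=1+s^m=1+(\lambda r)^k$. Hence
$$u=\left(\frac{kA^{1/\gamma}\lambda}{1+(\lambda r)^k}\right)^{\gamma},\qquad (kA^{1/\gamma})^m=(n-2+k)(n-2)^{1-q}.$$
Since $n-2+k=n+\frac q{1-q}$, this is (2). ∎
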